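\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Bi}{\mathsf{Bi}}
\newcommand{\BiSet}{\mathsf{Bi}(\mathsf{Set})}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\GStack}{\mathsf{GeomStack}}
\newcommand{\Lietwo}{\mathsf{Lie2Alg}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bb}[1]{\langle #1\rangle}
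\newcommand{\eps}{\epsilon}

\title{Vector fields on bibundles and the Lie 2-algebra of a geometric stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berwick-Evans and Lerman,
conjectured by Hepworth, that the vector fields on a geometric stack
form a Lie 2-algebra. To a bibundle between two Lie groupoids we attach
the Lie algebra of its vector fields that are equivariant with respect
to multiplicative vector fields on the groupoids. The identity bibundle
yields the Lie 2-algebra, and a Morita equivalence yields an equivalence
of Lie 2-algebras. The same vector fields provide the comparison with
Hepworth's definition. All brackets are commutators of vector fields,
and the only global analytic input is that an affine bundle has a
section.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

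\section{Introduction}

A multiplicative vector field on a Lie groupoid $G$ is a smooth functor
$v:G\to TG$ that splits the projection $\pi_G:TG\to G$ \cite{MX}.
Hepworth \cite{Hep} made these the objects of a groupoid $\X(G)$. Its
arrows are the smooth natural transformations whose components project
to identity arrows of $G$. He also defined the groupoid $\Vect(\calA)$
of vector fields on a stack $\calA$, and predicted that it is a Lie
2-algebra when $\calA$ is geometric. Berwick-Evans and Lerman confirmed
this in three theorems \cite[Theorems 3.4, 4.1 and 6.1]{BL}. We give a
simpler proof of all three. The first one supplies the brackets.

\medskip
\noindent{\bf Theorem~\ref{thm:lie}.}\quad For every Lie groupoid $G$
the groupoid $\X(G)$ is a strict Lie 2-algebra.
\medskip

The second one makes them Morita invariant. Let $\Bi_\iso$ be the
bicategory of Lie groupoids and weakly invertible bibundles, and
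$\Lietwo$ the bicategory of strict Lie 2-algebras and their bibundles.

\medskip
\noindent{\bf Theorem~\ref{thm:morita}.}\quad There is a functor
$\X:\Bi_\iso\to\Lietwo$ whose value at $G$ is $\X(G)$. In particular a
Morita equivalence $P:G\to H$ induces a weakly invertible 1-morphism
$\X(P):\X(G)\to\X(H)$.
\medskip

The third one places them on the stack. Let $\B$ be the classifying
stack functor and let $u$ forget the Lie algebra structure. Let $\Vect'$
be the functorial version of $\Vect$ used in \cite{BL} and recalled in
Section~\ref{sec:stacks}.

\medskip
\noindent{\bf Theorem~\ref{thm:stack}.}\quad The square
\[
\xymatrix{
\GStack_\iso\ar[r]^-{\Vect'} & \Gpd\\
\Bi_\iso\ar[u]^{\B}\ar[r]_-{\X} & \Lietwo\ar[u]_{u}
}
\]
commutes up to a transformation
$\Upsilon:u\circ\X\Rightarrow\Vect'\circ\B$ whose components are
equivalences of categories. Hence for every geometric stack $\calA$ the
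groupoid underlying $\X(\B^{-1}\calA)$ is equivalent to $\Vect(\calA)$.
\medskip

Our proof rests on one definition. For a bibundle $P:G\to H$ let $\X(P)$
consist of the triples $(v,\xi,w)$, where $v$ and $w$ are multiplicative
vector fields on $G$ and $H$, and $\xi$ is a vector field on $P$ with
\begin{equation}\label{eq:main}
\xi(gph)=v(g)\,\xi(p)\,w(h).
\end{equation}
This equation says that certain vector fields are related by smooth
maps, so $\X(P)$ is a Lie algebra. Vector fields on $P$ and $Q$ that
match over the middle groupoid descend to the composite bibundle, which
gives an associative product. For the identity bibundle this product is
the composition in $\X(G)$. For other bibundles it supplies the actions
on $\X(P)$ and the coherence data of the functor $\X$. Finally, a
solution $\xi$ of \eqref{eq:main} is the same thing as a 2-cell
exhibiting $v$ and $w$ as $P$-related vector fields on stacks. These
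2-cells make up $\Upsilon$.

\begin{remark}
If $P$ comes from a smooth map $f:M\to N$ of manifolds, then $\X(P)$ is
the Lie algebra of pairs of $f$-related vector fields. It is defined for
every $f$, and for a diffeomorphism it is the graph of the push-forward.
\end{remark}

\subsection*{Related work}
In \cite{BL} the Lie 2-algebra is assembled from a crossed module, using
results of Mackenzie and Xu \cite{MX}. The functor is first defined on
open embeddings, and is then extended by means of linking groupoids and
Pronk's localization of bicategories. The transformation $\Upsilon$ is
obtained by a further appeal to localization. We use no crossed modules,
linking groupoids or localization. We do keep two ideas from \cite{BL}:
generalized vector fields, and their strictification by a partition of
unity, which Hepworth had carried out for proper groupoids.
Section~\ref{sec:strict} is a shortened form of \cite[Section~7]{BL}. No
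result of \cite{BL} is assumed.

Ortiz and Waldron \cite{OW} independently constructed the Lie 2-algebra,
for any $\mathcal{LA}$-groupoid. They proved its Morita invariance in
the derived category, by a zig-zag through projectable sections.
Bonechi, Ciccoli, Laurent-Gengoux and Xu \cite{BCLX} extended that
method to polyvector fields and obtained a functor between homotopy
categories. See \cite{AC} for graded groupoids.

Several of our ingredients have precedents. Lang, Liu and Sheng
\cite{LLS} realized the arrows of the Lie 2-algebra as affine vector
fields on $G_1$, which is the case $P=G_1$ of \eqref{eq:main}.
Rodr\'{\i}guez \cite{Rod} compares multiplicative $(1,1)$-tensors by
means of a tensor on a Morita bibundle. The 2-cells of
Definition~\ref{def:VP} are of the kind that Hepworth uses to define
flows. Lemma~\ref{lem:hat} is an instance of the calculus of companions
in a double category \cite{GP,Sh}. The contribution of this paper is to
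derive all three theorems from the Lie algebras $\X(P)$ and their
product.

\subsection*{Outline of the paper}
Section~\ref{sec:back} fixes notation and translates equivariant maps of
bibundles into 2-cells. Section~\ref{sec:lie} constructs $\X(P)$ and
proves Theorem~\ref{thm:lie}. Section~\ref{sec:morita} compares $\X(P)$
with its analogue for generalized vector fields and proves
Theorem~\ref{thm:morita}. Section~\ref{sec:stacks} deduces
Theorem~\ref{thm:stack}. The partition of unity argument is left to
Section~\ref{sec:strict}.

\section{Background and notation}\label{sec:back}

For a Lie groupoid $G=\{G_1\toto G_0\}$ we write $s,t$ for source and
target and $1_x$ for units. The product $gg'$ is defined when
$s(g)=t(g')$. The manifold $G_0$ is Hausdorff and paracompact. Manifolds
of arrows and bibundles need not be Hausdorff. Functors and
transformations of bicategories are pseudofunctors and pseudonatural
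transformations. We work in a universe large enough for the groupoids of
vector fields to count as small.

\subsection{Bicategories of bibundles}
We follow \cite{Blo,L}. A {\sf bibundle} $P:G\to H$ is a manifold with
anchors $l:P\to G_0$ and $r:P\to H_0$, a left $G$-action along $l$, and
a right $H$-action along $r$. The actions commute, $l$ is $H$-invariant
and $r$ is $G$-invariant. The right action must be {\sf principal}: $l$
is a surjective submersion, and $(p,h)\mapsto(p,ph)$ is a diffeomorphism
$P\times_{H_0}H_1\to P\times_{G_0}P$. By principality, every equivariant
map between two bibundles from $G$ to $H$ is an isomorphism.

We write the composite of $P:G\to H$ and $Q:H\to K$ in diagrammatic
order:
\[
P\otimes Q=(P\times_{H_0}Q)/H,\qquad ph\otimes q=p\otimes hq .
\]
The quotient map is a surjective submersion. The identity bibundle is
$G_1$, with $l=t$ and $r=s$. We suppress the associators and the unitors
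$g\otimes p\mapsto gp$, $p\otimes h\mapsto ph$. This defines the
bicategory $\Bi$. Its weakly invertible 1-morphisms are the Morita
equivalences, and they form $\Bi_\iso$.

A functor $f:G\to H$ has a bibundle
$\bb f=\{(x,h)\in G_0\times H_1\mid f(x)=t(h)\}$. We write $\eps_f$ for
the element $(x,1_{f(x)})$, the point $x$ being determined by the
context. Thus $(x,h)=\eps_fh$, and the left action is given by
$g\eps_f=\eps_ff(g)$. Conversely, a section $\sigma$ of the left anchor
of $P:G\to H$ defines a functor $f$ and an isomorphism $\bb f\to P$ by
\begin{equation}\label{eq:section}
g\,\sigma(s(g))=\sigma(t(g))\,f(g),\qquad (x,h)\mapsto\sigma(x)h .
\end{equation}

These definitions also make sense for sets and for Lie algebras, with
surjections in place of surjective submersions. For sets we get a
bicategory $\BiSet$. Every surjection of sets has a section, and
isomorphisms $\bb f\to\bb k$ are the same as natural transformations
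$f\Rightarrow k$. So $f\mapsto\bb f$ is an equivalence of bicategories
$\Gpd\to\BiSet$, where $\Gpd$ is the 2-category of groupoids.

For Lie algebras we get the bicategory $\Lietwo$ of \cite{BL}. Its
objects are the {\sf strict Lie 2-algebras} \cite{BC}, that is, the
groupoids internal to Lie algebras. A 1-morphism is a bibundle of the
underlying groupoids that is a Lie algebra, with anchors and actions
that are homomorphisms. The functor $u:\Lietwo\to\BiSet\simeq\Gpd$
forgets the Lie algebra structures.

\subsection{Equivariant maps as 2-cells}
Let $P:G\to H$ and $P':G'\to H'$ be bibundles, and let $f:G\to G'$ and
$k:H\to H'$ be functors. A {\sf map over} $(f,k)$ is a smooth map
$\phi:P\to P'$ with
\[
l\phi=fl,\qquad r\phi=kr,\qquad \phi(gph)=f(g)\,\phi(p)\,k(h).
\]
If $\psi:Q\to Q'$ is a map over $(k,j)$, then
$\phi\otimes\psi:p\otimes q\mapsto\phi(p)\otimes\psi(q)$ is a map over
$(f,j)$.

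\begin{lemma}\label{lem:hat}
In $\Bi$ and in $\BiSet$, the equation
\begin{equation}\label{eq:hat}
\hat\phi(p\otimes\eps_k)=\eps_f\otimes\phi(p)
\end{equation}
defines a bijection between maps $\phi:P\to P'$ over $(f,k)$ and
isomorphisms $\hat\phi:P\otimes\bb k\to\bb f\otimes P'$. It is natural
for isomorphisms of $P$ and of $P'$, it takes $f:G_1\to G_1'$ to the
identity of $\bb f$, and
\begin{equation}\label{eq:paste}
\widehat{\phi\otimes\psi}
=(\hat\phi\otimes\id_{Q'})\circ(\id_P\otimes\hat\psi).
\end{equation}
\end{lemma}

\begin{proof}
Given $\phi$, the smooth map
$(p,\eps_kh')\mapsto\eps_f\otimes\phi(p)h'$ is constant on $H$-orbits
and equivariant for $G$ and $H'$. It therefore descends to an
isomorphism $\hat\phi$. This is the only one satisfying \eqref{eq:hat},
because the elements $p\otimes\eps_k$ meet every $H'$-orbit.

Conversely, $(x,p')\mapsto\eps_f\otimes p'$ is a diffeomorphism
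$G_0\times_{G_0'}P'\to\bb f\otimes P'$. So an isomorphism $\hat\phi$
determines, by \eqref{eq:hat}, a smooth map $\phi$ compatible with the
anchors. It is equivariant because
$gph\otimes\eps_k=g(p\otimes\eps_k)k(h)$ and
$g\eps_f\otimes p'=\eps_f\otimes f(g)p'$.

The other assertions equate equivariant maps, so it suffices to evaluate
them on elements whose last factor is $\eps$. There they follow from
\eqref{eq:hat}. For instance, both sides of \eqref{eq:paste} send
$p\otimes q\otimes\eps_j$ to $\eps_f\otimes\phi(p)\otimes\psi(q)$.
\end{proof}

\begin{corollary}\label{cor:transf}
Let $S,S'$ be functors from $\Bi$ or $\Bi_\iso$ to $\Bi$ or $\BiSet$
that preserve identity bibundles strictly. Suppose given functors
$f_G:S(G)\to S'(G)$ and, for each $P:G\to H$, a map
$\phi_P:S(P)\to S'(P)$ over $(f_G,f_H)$. Assume that $\phi_P$ is natural
in $P$, that $\phi_{G_1}=f_G$, and that $\phi_{P\otimes Q}$ corresponds
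to $\phi_P\otimes\phi_Q$ under the comparison isomorphisms of $S$ and
$S'$. Then the $\bb{f_G}$ and $\hat\phi_P$ form a transformation
$S\Rightarrow S'$.
\end{corollary}

\begin{proof}
The naturality, unit and composition axioms are the three properties
listed in Lemma~\ref{lem:hat}.
\end{proof}

\subsection{The tangent functor}\label{sub:tangent}
Taking tangent bundles preserves surjective submersions and fiber
products along submersions. So a bibundle $P:G\to H$ gives a bibundle
$TP:TG\to TH$. The differential of $P\times_{H_0}Q\to P\otimes Q$
descends to an equivariant map $TP\otimes TQ\to T(P\otimes Q)$. This map
is therefore an isomorphism, and we treat it as an identification. For
three factors, both resulting identifications are induced by the
differential of the quotient map on the triple fiber product. For an
identity factor we recover the unitor. Thus $T:\Bi\to\Bi$ is a functor.

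The projection $\pi_P:TP\to P$ is a map over $(\pi_G,\pi_H)$, natural in
$P$, and $\pi_{P\otimes Q}=\pi_P\otimes\pi_Q$. By
Corollary~\ref{cor:transf} we obtain a transformation
$\pi:T\Rightarrow\id_\Bi$. For $P=\bb f$ the 2-cell $\hat\pi_P$ is the
one given by the equality $\pi_H\circ Tf=f\circ\pi_G$. So $\pi$ extends
the projection from functors to bibundles, as is required in \cite{BL}.

\section{The Lie algebra $\X(P)$ and the Lie 2-algebra $\X(G)$}
\label{sec:lie}

In this section we prove the following theorem.

\begin{theorem}\label{thm:lie}
For every Lie groupoid $G$ the groupoid $\X(G)$ is a strict Lie
2-algebra.
\end{theorem}

Write $\X(G)_0$ for the set of multiplicative vector fields. An element
$v$ consists of vector fields $v_0$ on $G_0$ and $v_1$ on $G_1$.

\begin{definition}
Let $P:G\to H$ be a bibundle. For $v\in\X(G)_0$ and $w\in\X(H)_0$, let
$\X(P)(v,w)$ be the set of maps $\xi:P\to TP$ over $(v,w)$ with
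$\pi_P\circ\xi=\id_P$. Let $\X(P)$ be the set of all such triples
$(v,\xi,w)$, with left anchor $v$ and right anchor $w$. For $Q:H\to K$
define the {\sf product}
\begin{equation}\label{eq:product}
\X(P)\times_{\X(H)_0}\X(Q)\to\X(P\otimes Q),\qquad
(v,\xi,w)\cdot(w,\eta,z)=(v,\xi\otimes\eta,z).
\end{equation}
\end{definition}

Here $\xi\otimes\eta$ takes values in $TP\otimes TQ=T(P\otimes Q)$, and
it is a vector field because $\pi_{P\otimes Q}=\pi_P\otimes\pi_Q$. We
often abbreviate $(v,\xi,w)$ to $\xi$.

\begin{proposition}\label{prop:lie}
The sets $\X(G)_0$ and $\X(P)$ are Lie algebras under the componentwise
operations on vector fields. The anchors and the product are
homomorphisms. The product is associative, and the elements
$(v,v_1,v)\in\X(G_1)$ are its units. An isomorphism $P\to P'$ induces by
push-forward a Lie algebra isomorphism $\X(P)\to\X(P')$, functorially
and compatibly with anchors and products.
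\end{proposition}

\begin{proof}
Recall that being related by a smooth map is preserved by linear
combinations and brackets of vector fields. Moreover, let $M\times_BN$
be a fiber product along a submersion. If vector fields $\xi$ on $M$ and
$\eta$ on $N$ are related to the same vector field on $B$, then
$(\xi,\eta)$ is tangent to $M\times_BN$. Its restriction
$\xi\times\eta$ depends on the pair by a Lie algebra homomorphism.

A pair $(v_0,v_1)$ is multiplicative exactly when $v_0$ and $v_1$ are
related by the source, target and unit maps, and $v_1\times v_1$ is
related to $v_1$ by the multiplication. A vector field $\xi$ lies in
$\X(P)(v,w)$ exactly when it is related to $v_0$ and $w_0$ by the
anchors, and $v_1\times\xi$ and $\xi\times w_1$ are related to $\xi$ by
the actions. Hence $\X(G)_0$ and $\X(P)$ are Lie algebras, and the
anchors are homomorphisms.

The vector field $\xi\times\eta$ is related to $\xi\otimes\eta$ by the
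surjective submersion $P\times_{H_0}Q\to P\otimes Q$, and this
determines $\xi\otimes\eta$. Hence the product is a homomorphism. Both
bracketings of a triple product $\xi\cdot\eta\cdot\zeta$ are the map
$p\otimes q\otimes y\mapsto\xi(p)\otimes\eta(q)\otimes\zeta(y)$. The
unit laws are the equations $v(g)\xi(p)=\xi(gp)$ and
$\xi(p)w(h)=\xi(ph)$. The last assertion holds because diffeomorphisms
preserve brackets and the whole construction is natural in the
bibundles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Since $G_1\otimes G_1=G_1$, Proposition~\ref{prop:lie} makes
$\X(G_1)\toto\X(G)_0$ a category internal to Lie algebras. Its target
and source maps are the left and right anchors. We identify it with
$\X(G)$.

If $\xi\in\X(G_1)(w,v)$ and $\alpha_x=\xi(1_x)$, then equivariance gives
\begin{equation}\label{eq:affine}
\xi(g)=\alpha_{t(g)}\,v(g)=w(g)\,\alpha_{s(g)} .
\end{equation}
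So $\alpha:v\Rightarrow w$ is an arrow of $\X(G)$, and it determines
$\xi$. Conversely, an arrow $\alpha:v\Rightarrow w$ of $\X(G)$ defines a
vector field $\xi$ by \eqref{eq:affine}, and
\[
\xi(g'gg'')=\alpha_{t(g')}v(g')v(g)v(g'')
=w(g')\alpha_{t(g)}v(g)v(g'')=w(g')\xi(g)v(g'').
\]
Finally $(\xi\cdot\eta)(1_x)=\xi(1_x)\eta(1_x)$, so the product is the
composition of natural transformations.
\end{proof}

From now on we identify the arrows of $\X(G)$ with the elements of
$\X(G_1)$.

\begin{remark}
This is the Lie 2-algebra of \cite{BL,OW}. Indeed $a=\alpha-1_{v_0}$ is
a section of the Lie algebroid $\ker(Ts)|_{G_0}$, and \eqref{eq:affine}
reads $\xi=\vec a+v_1$, where $\vec a$ is the right-invariant extension
of $a$. Expanding $[\vec a+v_1,\vec b+v_1']$ gives the semidirect
product bracket used there.
\end{remark}

\section{Morita invariance of the Lie 2-algebra $\X(G)$}
\label{sec:morita}

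We turn to functoriality.

\begin{theorem}\label{thm:morita}
The assignments $G\mapsto\X(G)$ and $P\mapsto\X(P)$ define a functor
$\X:\Bi_\iso\to\Lietwo$. In particular a Morita equivalence $P:G\to H$
induces a weakly invertible 1-morphism $\X(P):\X(G)\to\X(H)$.
\end{theorem}

The product already gives commuting actions of $\X(G)$ and $\X(H)$ on
$\X(P)$. The point is that the right action is principal. For
generalized vector fields the analogous statement is formal, so we
compare with them.

\begin{definition}\label{def:VP}
A {\sf generalized vector field} on $G$ is a bibundle $E:G\to TG$
together with a map $q_E:E\to G_1$ over $(\id_G,\pi_G)$. These are the
objects of a groupoid $\V(G)$, whose arrows are the isomorphisms
$\beta:F\to E$ with $q_E\circ\beta=q_F$.

Let $P:G\to H$ be a bibundle, $E\in\V(G)$ and $F\in\V(H)$. We define
$\V(P)(E,F)$ to be the set of isomorphisms
$\theta:P\otimes F\to E\otimes TP$ such that
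\begin{equation}\label{eq:over}
(q_E\otimes\pi_P)\circ\theta=\id_P\otimes q_F
\qquad\text{as maps }P\otimes F\to P .
\end{equation}
Let $\V(P)$ be the set of all such triples $(E,\theta,F)$, with left
anchor $E$ and right anchor $F$. The {\sf product}
$\theta\cdot\theta'\in\V(P\otimes Q)(E,F')$ of $\theta\in\V(P)(E,F)$ and
$\theta'\in\V(Q)(F,F')$ is the composite
\[
P\otimes Q\otimes F'\xrightarrow{\id\otimes\theta'}
P\otimes F\otimes TQ\xrightarrow{\theta\otimes\id}
E\otimes TP\otimes TQ .
\]
\end{definition}

The three spaces in this display map to $P\otimes Q$ by
$\id\otimes\id\otimes q_{F'}$, $\id\otimes q_F\otimes\pi_Q$ and
$q_E\otimes\pi_P\otimes\pi_Q$. Both arrows commute with these maps, so
$\theta\cdot\theta'$ satisfies \eqref{eq:over}. The product is
associative by its formula. It is natural for isomorphisms
$\alpha:P\to P'$, which act by
$\theta\mapsto(\id\otimes T\alpha)\circ\theta\circ(\alpha^{-1}\otimes\id)$.
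The elements of $\V(G_1)(E,F)$ are the arrows $F\to E$ of $\V(G)$, and
their product is composition. Identity arrows are units for the product.
Hence $\V(G)$ and $\V(H)$ act on $\V(P)$, and the actions commute.

\begin{lemma}\label{lem:principal}
If $P:G\to H$ is weakly invertible, then $\V(P):\V(G)\to\V(H)$ is a
bibundle in $\BiSet$.
\end{lemma}

\begin{proof}
The functor $P\otimes-:\Hom_\Bi(H,K)\to\Hom_\Bi(G,K)$ is an equivalence
for every $K$. Take $K=H$ and apply Lemma~\ref{lem:hat}. It follows
that, for any $F:H\to TH$, the assignment $q\mapsto\id_P\otimes q$ is a
bijection from maps $F\to H_1$ over $(\id_H,\pi_H)$ to maps
$P\otimes F\to P$ over $(\id_G,\pi_H)$.

Now take $K=TH$. Given $E\in\V(G)$, there are a bibundle $F:H\to TH$ and
an isomorphism $\theta:P\otimes F\to E\otimes TP$. By the bijection
above, a unique $q_F$ satisfies \eqref{eq:over}. So the left anchor of
$\V(P)$ is surjective.

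Given $\theta\in\V(P)(E,F)$ and $\theta'\in\V(P)(E,F')$, there is a
unique $\beta:F'\to F$ with $\theta^{-1}\circ\theta'=\id_P\otimes\beta$.
By \eqref{eq:over} we have
$\id_P\otimes(q_F\circ\beta)=\id_P\otimes q_{F'}$, so
$q_F\circ\beta=q_{F'}$. Thus $\beta$ is the unique arrow of $\V(H)$ with
$\theta\cdot\beta=\theta'$.
\end{proof}

A multiplicative vector field $v$ gives a generalized vector field
$\imath v=(\bb v,q_v)$, where $q_v(\eps_v\tau)=\pi_G(\tau)$ for
$\tau\in TG_1$.

\begin{lemma}\label{lem:compare}
For every bibundle $P$, the map $\xi\mapsto\hat\xi$ is a bijection
\[
\X(P)(v,w)\to\V(P)(\imath v,\imath w).
\]
These bijections preserve products and units, and are natural in $P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hat}, the isomorphisms
$P\otimes\bb w\to\bb v\otimes TP$ are exactly the $\hat\xi$, for maps
$\xi:P\to TP$ over $(v,w)$. By equivariance, \eqref{eq:over} can be
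tested on the elements $p\otimes\eps_w$. Its left side sends such an
element to $\pi_P(\xi(p))$, and its right side sends it to $p$. So
\eqref{eq:over} holds exactly when $\xi$ is a vector field. The
remaining claims are the three properties in Lemma~\ref{lem:hat}.
\end{proof}

Taking $P=G_1$, we obtain a functor $\imath_G:\X(G)\to\V(G)$.

\begin{theorem}\label{thm:equiv}
The functor $\imath_G$ is an equivalence of categories.
\end{theorem}

\begin{proof}
It is fully faithful by Lemma~\ref{lem:compare}. It is essentially
surjective by Proposition~\ref{prop:strict}, whose proof uses only the
definitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
Let $P:G\to H$ be weakly invertible and let $v\in\X(G)_0$. By
Lemma~\ref{lem:principal} some $\V(P)(\imath v,F)$ is nonempty, and by
Theorem~\ref{thm:equiv} we may take $F=\imath w$. Then $\X(P)(v,w)$ is
nonempty by Lemma~\ref{lem:compare}. So the left anchor of $\X(P)$ is
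surjective.

If $\xi\in\X(P)(v,w)$ and $\xi'\in\X(P)(v,w')$, then a unique arrow
$\beta:\imath w'\to\imath w$ satisfies $\hat\xi\cdot\beta=\hat\xi'$. By
Lemma~\ref{lem:compare}, a unique arrow $\eta$ of $\X(H)$ satisfies
$\xi\cdot\eta=\xi'$. Together with Proposition~\ref{prop:lie}, this
shows that $\X(P)$ is a 1-morphism of $\Lietwo$.

Isomorphisms of bibundles act by push-forward, and $\X(G_1)$ is the
identity bibundle of $\X(G)$. By associativity the product
\eqref{eq:product} is constant on $\X(H)$-orbits, and is equivariant for
$\X(G)$ and $\X(K)$. It therefore induces a natural homomorphism
\[
\X(P)\otimes\X(Q)\to\X(P\otimes Q),
\]
which is an isomorphism because it is an equivariant map of bibundles.
These are the comparison isomorphisms of $\X$. Their associativity and
unit axioms are the associativity and unit laws of the product. The last
assertion holds because functors preserve weak invertibility.
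\end{proof}

\section{The Lie 2-algebra of vector fields on a geometric stack}
\label{sec:stacks}

We use two standard facts to pass from groupoids to stacks.
\begin{enumerate}
\item The classifying stack functor $\B:\Bi\to\GStack$ is an equivalence
of bicategories \cite[Theorem~2.18]{Blo}. We fix a weak inverse
$\B^{-1}$.
\item Hepworth's tangent stack of $\B G$ is isomorphic to $\B(TG)$, by
an isomorphism under which his projection corresponds to $\B\bb{\pi_G}$
up to a 2-cell \cite[Theorem~3.11]{Hep}.
\end{enumerate}

The definition of vector fields makes sense in any (2,1)-bicategory
$\mathsf C$ with a functor $T:\mathsf C\to\mathsf C$ and a
transformation $\pi:T\Rightarrow\id$. A vector field on an object
$\calA$ is a 1-morphism $X:\calA\to T\calA$ with a 2-cell
$a:\pi_\calA\circ X\Rightarrow\id_\calA$. An arrow is a 2-cell
$X\Rightarrow X'$ compatible with $a$ and $a'$. A weakly invertible $f$
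acts by conjugation: $f_*X=Tf\circ X\circ f^{-1}$, with the 2-cell
\[
\pi\circ Tf\circ X\circ f^{-1}\Rightarrow f\circ\pi\circ X\circ f^{-1}
\Rightarrow f\circ f^{-1}\Rightarrow\id .
\]
Together with the canonical isomorphisms $g_*f_*\cong(gf)_*$, this gives
a functor $\Vect_{\mathsf C}:\mathsf C_\iso\to\Gpd$.

Hepworth's $\Vect(\calA)$ is the result of this definition for his
tangent stack. The functor $\Vect'$ of \cite{BL} is $\Vect_\GStack$ for
the pair $(T,\pi)$ transported from $\Bi$ along $\B$. Transport of
structure along the equivalence (1) therefore gives
\begin{equation}\label{eq:transport}
\Vect'\circ\B\simeq\Vect_\Bi .
\end{equation}
By (2), the groupoids $\Vect'(\calA)$ and $\Vect(\calA)$ are equivalent
for every geometric stack $\calA$.

\begin{theorem}\label{thm:stack}
There is a transformation $\Upsilon:u\circ\X\Rightarrow\Vect'\circ\B$ of
functors $\Bi_\iso\to\Gpd$ whose components are equivalences of
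categories. Hence for every geometric stack $\calA$ the groupoid
underlying $\X(\B^{-1}\calA)$ is equivalent to $\Vect(\calA)$.
\end{theorem}

By Lemma~\ref{lem:principal} and the last paragraph of the proof of
Theorem~\ref{thm:morita}, the product makes $\V$ a functor
$\Bi_\iso\to\BiSet$. It describes conjugation without a choice of
inverses.

\begin{lemma}\label{lem:conj}
Under the equivalence $\Gpd\simeq\BiSet$, the functors $\Vect_\Bi$ and
$\V$ are isomorphic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hat}, replacing $q_E$ by
$\hat q_E:E\otimes\bb{\pi_G}\to G_1$ identifies $\V(G)$ with
$\Vect_\Bi(G)$. Let $\bar P$ be the chosen inverse of $P:G\to H$, with
its isomorphism $d:\bar P\otimes P\to H_1$. Let
$c:P\otimes\bar P\to G_1$ be the unique isomorphism with
$c\otimes\id_P=\id_P\otimes d$. By \eqref{eq:paste}, conjugation takes
the form
\[
P_*E=\bar P\otimes E\otimes TP,\qquad
q_{P_*E}=d\circ(\id\otimes q_E\otimes\pi_P).
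\]
The equation defining $c$ shows that
\[
\theta^P_E=c\otimes\id:P\otimes\bar P\otimes E\otimes TP\to E\otimes TP
\]
satisfies \eqref{eq:over}. For $\beta:E\to E'$ we have
$\beta\cdot\theta^P_E=\theta^P_{E'}\cdot P_*\beta$. So by
\eqref{eq:section} the section $E\mapsto\theta^P_E$ gives an isomorphism
$\bb{P_*}\to\V(P)$.

These isomorphisms respect the remaining data. The product
$\theta^P_E\cdot\theta^Q_{P_*E}$ contracts first $Q\otimes\bar Q$ and
then $P\otimes\bar P$, so it is $\theta^{P\otimes Q}_E$ for the inverse
$\bar Q\otimes\bar P$. For $P=\bar P=G_1$ the map $\theta^P_E$ is the
identity. Finally, an isomorphism $\alpha:P\to P'$ acts on conjugates by
$\bar\alpha\otimes\id\otimes T\alpha$, where
$\bar\alpha:\bar P\to\bar P'$ is determined by
$c'\circ(\alpha\otimes\bar\alpha)=c$. That equation says that
$\V(\alpha)$ takes $\theta^P_E$ to
$\theta^{P'}_E\cdot(\bar\alpha\otimes\id\otimes T\alpha)$. The case
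$\alpha=\id$ covers a change of the chosen inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
By Lemma~\ref{lem:compare}, the maps
\[
\X(P)\to\V(P),\qquad (v,\xi,w)\mapsto(\imath v,\hat\xi,\imath w)
\]
are natural in $P$ and preserve products. In particular they are maps
over $(\imath_G,\imath_H)$, and for $P=G_1$ we recover $\imath_G$.
Corollary~\ref{cor:transf} turns them into a transformation
$u\circ\X\Rightarrow\V$. Its components $\imath_G$ are equivalences by
Theorem~\ref{thm:equiv}. Composing with the isomorphisms of
Lemma~\ref{lem:conj} and \eqref{eq:transport} gives $\Upsilon$. For
$G=\B^{-1}\calA$ we obtain
$u\X(G)\simeq\Vect'(\B G)\simeq\Vect'(\calA)\simeq\Vect(\calA)$.
\end{proof}

\begin{remark}
Two atlases $G_0\to\calA$ and $H_0\to\calA$ give the Morita equivalence
$P=G_0\times_\calA H_0$. The equivalence $\X(P)$ between their Lie
2-algebras thus consists of vector fields on the overlap of the atlases,
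and involves no choices.
\end{remark}

\section{Strictification of generalized vector fields}
\label{sec:strict}

It remains to prove the essential surjectivity in
Theorem~\ref{thm:equiv}.

\begin{proposition}\label{prop:strict}
Every generalized vector field $(E,q)$ on a Lie groupoid $G$ is
isomorphic to $\imath v$ for some multiplicative vector field $v$.
\end{proposition}

\begin{proof}
Call a local section $\sigma$ of $l:E\to G_0$ {\sf normalized} if
$q(\sigma(x))=1_x$ for all $x$. A global normalized section suffices.
Indeed, by \eqref{eq:section} it defines a functor $v:G\to TG$ with
$g\,\sigma(s(g))=\sigma(t(g))\,v(g)$. Applying $q$ gives
$g=\pi_G(v(g))$, so $v$ is multiplicative. The isomorphism $\bb v\to E$,
$(x,\tau)\mapsto\sigma(x)\tau$, is an arrow of $\V(G)$ because
$q(\sigma(x)\tau)=\pi_G(\tau)$.

Normalized sections exist near every point. Take any local section
$\sigma$ and put $\gamma(x)=q(\sigma(x))^{-1}$. Then $r(\sigma(x))$ is a
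tangent vector at $t(\gamma(x))$. Since $t$ is a submersion, after
shrinking the domain we can lift it smoothly to
$\tau(x)\in T_{\gamma(x)}G_1$ with $Tt(\tau(x))=r(\sigma(x))$. The
section $x\mapsto\sigma(x)\tau(x)$ is normalized.

Next, $q^{-1}(1_x)$ is an affine space over the fiber $N_x$ of the
vector bundle $N=\ker(Tt)|_{G_0}$. For $e\in q^{-1}(1_x)$ and $a\in N_x$
put
\[
e+a:=e\,(1_{r(e)}+a),
\]
where $1_{r(e)}\in T_{1_x}G_1$ is the unit of $TG$ at $r(e)\in T_xG_0$.
By principality, each $e'\in q^{-1}(1_x)$ equals $e\tau$ for a unique
$\tau\in TG_1$ with $Tt(\tau)=r(e)$. Applying $q$ shows that
$\tau\in T_{1_x}G_1$. Hence $e'=e+a$ for a unique $a\in N_x$, which
depends smoothly on $e$ and $e'$. The multiplication of $TG$ is a
differential, so it is linear on composable pairs over $(1_x,1_x)$. The
zero vector at $1_x$ is a unit of $TG$. Therefore, for $b\in N_x$,
\[
(1_{r(e)}+a)(1_{r(e+a)}+b)=(1_{r(e)}+a)\,1_{r(e+a)}+0\,b=1_{r(e)}+a+b .
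\]
This says that $(e+a)+b=e+(a+b)$.

Finally, choose normalized sections $\sigma_i$ on an open cover
$\{U_i\}$ of $G_0$, and a subordinate partition of unity $\{\rho_i\}$.
On $U_i\cap U_j$ write $\sigma_j=\sigma_i+a_{ij}$, with $a_{ij}$ a
smooth section of $N$. Then $a_{ij}=a_{ik}+a_{kj}$ on triple
intersections. Hence the normalized sections
$\sigma_i+\sum_j\rho_ja_{ij}$ over the $U_i$ agree on overlaps, and they
glue to a global one.
\end{proof}

\end{document}
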